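\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\varep{\varepsilon}
\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Corners of arbitrary angle for the 2D Peskin problem]{Self-similar solutions from corners of arbitrary angle for the 2D Peskin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the two dimensional Peskin problem for a string that initially forms an exact corner. For every angle and every stretching of the two sides, with Hookean or nonlinear tension, we construct a global self-similar weak solution. No smallness is assumed. If the tension vanishes superlinearly at zero stretch, the string is a smooth embedded curve at positive times, except possibly at one point. It is smooth there as well unless the well-stretched condition fails at that point. For Hooke's law we also find explicit traveling waves that keep a corner of any acute angle for all time.
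\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The simplest model in the immersed boundary framework of Peskin \cite{Peskin02} is an elastic string that is carried by a planar Stokes fluid and drives that fluid through its own tension. This is the \textit{Peskin problem}. The equations are invariant under simultaneous dilations of space and time. A corner is invariant as well, so it is a critical initial datum, and its size cannot be reduced by looking at short times.

Garc\'ia-Ju\'arez and Haziot \cite{GJH23} proved that, for general tension laws, small corners on a nearly circular string disappear at once. Their proof, like the rest of the critical theory, perturbs a linear parabolic equation and needs the jump of the tangent vector to be small. To our knowledge, no solution of any kind has been constructed from a right angle.

In this paper we remove the smallness assumption for exact corners. We construct a self-similar solution from every corner and study its regularity. We also show that a large corner need not disappear if the tension vanishes at its tip.

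\subsection{Presentation of the problem}
We identify $\R^2$ with $\C$ and take the viscosity equal to one on both sides of the string. The material point with label $s\in\R$ is at $\X(s,t)$, and the tension there is $\T(|\partial_s\X|)$. The elastic energy density and its gradient are
\[
W(y):=\int_0^{|y|}\T(r)\,dr,\qquad Z(y):=\nabla W(y)=\T(|y|)\frac{y}{|y|}.
\]
The velocity $\mathbf u$ is divergence free. The Stokes equations and the stress balance across the string are expressed by
\begin{equation}\label{stokes}
\int_{\R^2}\nabla\mathbf u:\nabla\varphi\,dx=-\int_\R Z(\partial_s\X)\cdot\partial_s[\varphi(\X)]\,ds
\qquad\text{for all }\varphi\in C_c^\infty(\R^2;\R^2),\ \dv\varphi=0,
\end{equation}
and the string moves with the fluid,
\begin{equation}\label{kinematic}
\partial_t\X=\mathbf u(\X,t).
\end{equation}
We assume that $\T$ is smooth on $(0,\infty)$, that $\T(0+)=0$, and that for some $k\geq1$ and $K\geq 1$,
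\begin{equation}\label{tension}
K^{-1}\min\{r,1\}^{k-1}\leq\T'(r)\leq K\min\{r,1\}^{k-1}.
\end{equation}
Hooke's law $\T(r)=r$ has $k=1$, and the stiffening law $\T(r)=r^2/(1+r)$ has $k=2$. Any smooth law with $\T>0$ and $\T'>0$, as in \cite{GJH23}, can be changed outside a given compact range of stretches so that \eqref{tension} holds with any prescribed $k$.

The initial datum is the corner
\begin{equation}\label{corner}
\X_0(s)=a_\pm s\quad\text{for }\pm s\geq0,\qquad a_\pm\in\C\setminus\{0\},\qquad a_+/a_-\notin(-\infty,0).
\end{equation}
The last condition only says that the two rays are distinct. This configuration pulls on the fluid with the point force $\F:=Z(a_+)-Z(a_-)$. Far away the velocity should therefore look like $G(x)\F$, where
\[
G(x):=\frac1{4\pi}\Big(-\log|x|\,I+\frac{x\otimes x}{|x|^2}\Big)
\]
is the Stokeslet. We look for solutions of the form
\begin{equation}\label{ansatz}
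\X(s,t)=t\,Y(s/t),\qquad \mathbf u(x,t)=u(x/t).
\end{equation}
Then \eqref{kinematic} becomes
\begin{equation}\label{ode}
sY'(s)=b(Y(s)),\qquad\text{where}\quad b(x):=x-u(x),\qquad \dv b=2.
\end{equation}

\begin{definition}\label{def}
A profile for the corner \eqref{corner} is a pair $Y\in H^1_{\rm loc}(\R;\R^2)$, $u\in H^1_{\rm loc}(\R^2;\R^2)$ with $\dv u=0$ and the following properties, in which $z:=Y(0)$ is called the vertex.
\begin{enumerate}
\item[(i)] The identity \eqref{stokes} holds with $(\X,\mathbf u)=(Y,u)$.
\item[(ii)] The velocity $u$ is continuous on $\R^2\setminus\{z\}$, and \eqref{ode} holds wherever $Y(s)\neq z$.
\item[(iii)] $\displaystyle\int_\R|Y'-\X_0'|^2\,ds+\int_{|x|>1}|\nabla(u-G\F)|^2\,dx<\infty$.
\end{enumerate}
\end{definition}

The test functions in (i) need not vanish at the vertex, so no external force acts there. The vertex is left out of (ii) because an $H^1$ field has no value at a single point. By (iii), the map $Y$ is proper, and \eqref{ansatz} attains the initial datum in the energy norm:
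\[
\X(0,t)=tz,\qquad \|\partial_s\X(\cdot,t)-\X_0'\|_{L^2(\R)}^2=t\,\|Y'-\X_0'\|^2_{L^2(\R)}.
\]

\subsection{Statement of the main results}
Our main theorem holds for all corners and includes Hooke's law.

\begin{theorem}\label{thm:exist}
Let $\T$ satisfy \eqref{tension} with $k\geq1$. Then every corner \eqref{corner} has a profile $(Y,u)$. Moreover, $u$ is locally H\"older continuous on $\R^2\setminus\{z\}$, and $Y'$ is locally H\"older continuous on $\{s:Y(s)\neq z\}$.
\end{theorem}

The next result says that a self-similar solution cannot keep a corner while it stays well-stretched, that is, bi-Lipschitz. The bi-Lipschitz constant may be arbitrarily large, and the point may be the vertex.

\begin{theorem}\label{thm:taut}
Let $\T$ satisfy \eqref{tension} with $k\ge1$ and let $(Y,u)$ be any profile. Suppose that $Y$ is bi-Lipschitz in a neighborhood of $s_*\in\R$, and that $Y(s)\neq Y(s_*)$ for $s\neq s_*$. Then $Y$ is $C^\infty$ near $s_*$.
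\end{theorem}

For $k>1$ these hypotheses hold automatically away from the vertex.

\begin{theorem}\label{thm:smooth}
Let $k>1$, and let $(Y,u)$ be the profile constructed in Theorem~\ref{thm:exist}. Then $Y^{-1}(z)$ is an interval $[s_-,s_+]$, possibly equal to $\{0\}$, and outside this interval $Y$ is $C^\infty$ and injective, with $Y'\neq0$. Exactly one of the following holds:
\begin{enumerate}
\item[(a)] $Y$ is a smooth embedding of $\R$, so the corner disappears for all $t>0$;
\item[(b)] $Y$ is not bi-Lipschitz in any neighborhood of $s=0$.
\end{enumerate}
\end{theorem}

Hooke's law is the borderline case for the proof of Theorem~\ref{thm:smooth}. The reason is that a Hookean string can slide through a sharp corner at which its tension vanishes.

\begin{theorem}\label{thm:wave}
Let $\T(r)=r$ and $0<\theta<\pi/2$. Set $a=\frac{\pi}{2(\pi-\theta)}\in(\frac12,1)$. The equation
\[
m+\frac1m=\frac{2\sin a\theta}{a\sin\theta}
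\]
has a solution $m>0$, $m\neq 1$. Define
\[
c=\frac{\sin a\theta-ma\sin\theta}{4\cos a\theta},\qquad
Y(s)=\begin{cases}\big((1-a)s\big)^{1/(1-a)}&\text{ if }s\geq0,\\ e^{i\theta}\big((1-a)m|s|\big)^{1/(1-a)}&\text{ if }s\leq0.\end{cases}
\]
Then $\X(s,t)=Y(s+ct)$ solves \eqref{stokes}--\eqref{kinematic} for all $t\in\R$, with a continuous, time independent velocity in $H^1_{\rm loc}(\R^2)$. At every time the string is a corner of angle $\theta$.
\end{theorem}

\begin{remark}
These results fall short of a complete desingularization theorem, since we do not know whether alternative (b) occurs. For $k=1$ we also do not exclude self-contact, or further points where $Y'=0$. We make no claim of uniqueness, and we do not treat closed strings with large corners.
\end{remark}

\begin{remark}
The energy gives only weak compactness of $Y'$, while the stress in \eqref{stokes} is nonlinear in $Y'$. Equation \eqref{ode} helps, because it expresses $Y'$ through the velocity. An $H^1$ bound on $u$ is still not enough. At almost no cost in $H^1$, the field $b$ can be made to nearly vanish on many tiny sets along the string, and then $Y'$ oscillates. The main step of the proof rules this out. It is a H\"older estimate for $u$ that uses neither smallness nor an arc-chord condition.
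\end{remark}

\subsection{Historical considerations}
The analysis of the Peskin problem began with Lin and Tong \cite{LinTong19} and Mori, Rodenberg and Spirn \cite{MRS19}, who treated Hookean strings in subcritical spaces. Critical results for Hooke's law are due to Garc\'ia-Ju\'arez, Mori and Strain \cite{GJMS23} and Chen and Nguyen \cite{ChenNguyen23}. For nonlinear tension they are due to Cameron and Strain \cite{CameronStrain23}, Garc\'ia-Ju\'arez and Haziot \cite{GJH23}, and Chen, Hu and Nguyen \cite{CHN26}; see \cite{GJHKMZ26} for membranes in three dimensions. In all of these works, jumps of the initial tangent vector are either excluded or small.

Tong \cite{Tong22} constructed large solutions for a straight string that only deforms tangentially. Tong and Wei \cite{TongWei23} proved global regularity for subcritical data with arbitrary stretching, under a geometric condition of medium size. On a corner, their condition corresponds to an opening angle larger than $3\pi/4$. For general large data, passing to the limit in the interfacial stress is a known obstacle even for constant surface tension \cite{Abels07,ALNS10}.

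Self-similar solutions from nearly flat corners were found for the Muskat problem in \cite{GJGSNP21}, see also \cite{GJGSHP23}, and for Hele-Shaw flow with surface tension in \cite{AgrawalPatel25}. The construction of large self-similar solutions by degree theory goes back to Jia and \v Sver\'ak \cite{JiaSverak14}. We refer to \cite{AGKR26,GLX26} for the planar Navier--Stokes equations and to \cite{CCGGP26} for capillary water waves. From this literature we borrow the use of the Leray--Schauder theorem, and the device of subtracting a far field profile that is made small by spreading it out \cite{BradshawTsai17}. We also use the hole-filling argument of Widman \cite{Widman71} and Gehring's lemma \cite{Giaquinta83}.

\subsection{Outline}
In Section~\ref{sect:reg} we solve a regularized problem and prove uniform energy bounds. Section~\ref{sect:holder} contains the H\"older estimate and the proof of Theorem~\ref{thm:exist}. Theorems~\ref{thm:taut}, \ref{thm:smooth} and \ref{thm:wave} are proved in Sections~\ref{sect:taut}, \ref{sect:slack} and \ref{sect:wave}.

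\section{Study of a regularized problem}\label{sect:reg}

\subsection{Preliminaries}
Implicit constants may always depend on $\T$ and $a_\pm$. We write $\nabla^\perp=(-\partial_2,\partial_1)$ and set
\[
V(y):=y\cdot Z(y)-W(y),\qquad H(y,q):=W(q)-W(y)-Z(y)\cdot(q-y).
\]
The eigenvalues of $DZ(y)$ are $\T'(|y|)$ and $\T(|y|)/|y|$. By \eqref{tension}, both are comparable to $\min\{|y|,1\}^{k-1}$. Hence $W$ is strictly convex and $Z$ is globally Lipschitz. Since $\nabla V=DZ(y)y$ and $\nabla_yH=DZ(y)(y-q)$, we also have
\begin{equation}\label{VH}
V(y)\approx|y|\T(|y|),\qquad \sqrt V\text{ is Lipschitz},\qquad 0\leq H\lesssim|y-q|^2,\qquad|\nabla_yH|\lesssim|y-q|.
\end{equation}
The relative energies $W_\pm(q):=H(a_\pm,q)$ are convex and satisfy $W_\pm(q)\approx|q-a_\pm|^2$, because $DZ(a_\pm)>0$ and $W$ grows quadratically. Inside an integral in $s$, the sign $\pm$ is that of $s$.

Let $\rho_R$ be a standard mollifier at scale $R\geq1$. Put $\langle\varphi\rangle:=\int\rho_R\varphi$ and $U:=(G*\rho_R)\F$. For compactly supported, divergence free $\varphi$ we have
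\begin{equation}\label{U}
\int\nabla U:\nabla\varphi=\F\cdot\langle\varphi\rangle,\qquad\text{and}\qquad|\nabla U(x)|\leq \frac{C}{R+|x|},
\end{equation}
with $C$ independent of $R$. The value of $R$ is fixed in Lemma~\ref{lem:energy}.

\subsection{The regularized problem}
Let $0<\varep\leq1$. We add a hyperviscosity, confine the perturbation of $U$ to $B_{1/\varep}$, and replace the part $|s|<\varep$ of the string by a segment. Let $\mathcal V$ be the space of divergence free $w\in H^3_{\rm loc}(\R^2;\R^2)$ that are constant outside $B_{1/\varep}$ and satisfy $\langle w\rangle=0$. It is a Hilbert space for
\[
(w,\varphi)_\varep:=\int\nabla w:\nabla\varphi+\varep\nabla^3w:\nabla^3\varphi,
\]
and it embeds compactly in $C^1_b(\R^2)$.

Given $w\in\mathcal V$, set $u=U+w$ and $b=x-u$. We define $Y=Y[w]$ on $|s|\geq\varep$ as the solution of \eqref{ode} with $Y(s)/s\to a_\pm$ as $s\to\pm\infty$. In terms of $y=Y/s$ this means
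\[
y(s)=a_\pm+\int_s^{\pm\infty}u\big(s'y(s')\big)\frac{ds'}{s'^2}.
\]
At infinity $u=O(\log|x|)$ and $\nabla u=O(1/|x|)$. For large $|s|$, the right-hand side is therefore a contraction on $\{\sup|y-a_\pm|\leq|a_\pm|/2\}$, and an integration by parts gives $Y'-a_\pm=O(1/|s|)$. The solution extends to $|s|\geq\varep$ because $b$ is globally Lipschitz. The two \textit{arms} $\pm s\geq\varep$ are unbounded trajectories of $b$, with time $\log|s|$, so each is a simple $C^2$ arc. We extend $Y$ affinely to $[-\varep,\varep]$ and set $z=Y(0)$.

Define $\mathcal K(w)\in\mathcal V$ by requiring that, for all $\varphi\in\mathcal V$,
\begin{equation}\label{K}
(\mathcal K(w),\varphi)_\varep=-\int_\R\nabla W_\pm(Y')\cdot\partial_s[\varphi(Y)]\,ds+\F\cdot\varphi(z)-\varep\int\nabla^3U:\nabla^3\varphi .
\end{equation}
For $w$ in a bounded set, only a bounded range of labels contributes. On that range $Y$ depends continuously in $W^{1,\infty}$ on $w\in C^1_b$. Hence $\mathcal K$ is continuous and compact.

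Suppose that $w=\mathcal K(w)$, and let $\varphi\in H^3$ be divergence free and supported in $B_{1/\varep}$. We apply \eqref{K} to $\varphi-\langle\varphi\rangle$. Since $\nabla W_\pm=Z-Z(a_\pm)$ and $-\int Z(a_\pm)\cdot\partial_s[\varphi(Y)]\,ds=\F\cdot\varphi(z)$, we get from \eqref{U} that
\begin{equation}\label{regeq}
(u,\varphi)_\varep=-\int_\R Z(Y')\cdot\partial_s[\varphi(Y)]\,ds.
\end{equation}

\subsection{A priori estimates and the fixed point argument}
Constants in this subsection do not depend on $\varep$. Set $e:=\int_\R|Y'-a_\pm|^2ds$. If $s$ and $s'$ have the same sign, then
\begin{equation}\label{chord}
|Y(s)-Y(s')-a_\pm(s-s')|\leq\sqrt{e\,|s-s'|}.
\end{equation}
It follows that for every $m>0$,
\begin{equation}\label{labels}
|\{s:|Y(s)|\leq m\}|+\int_{|Y|\leq m}|Y'|\,ds\lesssim m+e.
\end{equation}

\begin{lemma}\label{lem:energy}
There is $R$, depending only on $\T$ and $a_\pm$, such that if $w=\lambda\mathcal K(w)$ with $0<\lambda\leq1$, then
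\[
\|w\|_\varep^2+e\lesssim1+|z|.
\]
\end{lemma}

\begin{proof}
We take $\varphi=w=u-U$ in \eqref{K}. We first compute the contribution of $v(s):=u(Y(s))$ to the first two terms. On the arms $v=Y-sY'$, so $v'=-sY''$. With $Q_\pm:=Y'(\pm\varep)$ taken on the arms,
\[
-\int_{|s|>\varep}\nabla W_\pm(Y')\cdot v'\,ds=\int_{|s|>\varep}s\,\partial_s[W_\pm(Y')]\,ds=-\varep\sum_\pm W_\pm(Q_\pm)-\int_{|s|>\varep}W_\pm(Y')\,ds.
\]
On the segment, $Y'$ is a constant $P$, and $v(\pm\varep)=z\pm\varep(P-Q_\pm)$. Since $\nabla W_-(P)-\nabla W_+(P)=\F$,
\[
-\int_{|s|<\varep}\nabla W_\pm(P)\cdot v'\,ds+\F\cdot v(0)=\F\cdot z-\varep\sum_\pm\nabla W_\pm(P)\cdot(P-Q_\pm).
\]
By convexity, $W_\pm(Q_\pm)+\nabla W_\pm(P)\cdot(P-Q_\pm)\geq W_\pm(P)$. Adding the contribution of $U$, we obtain
\[
\frac1\lambda\|w\|_\varep^2+\int_\R W_\pm(Y')\,ds\leq\F\cdot(z-U(z))+\int_\R\nabla W_\pm(Y')\cdot\nabla U(Y)Y'\,ds-\varep\int\nabla^3U:\nabla^3w.
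\]
A dyadic decomposition and \eqref{labels} give $\int(R+|Y|)^{-2}ds\lesssim R^{-1}+eR^{-2}$. By \eqref{U}, the middle term is then at most
\[
C\int_\R\frac{|Y'-a_\pm|^2+|Y'-a_\pm|}{R+|Y|}\,ds\leq C'\Big(\frac eR+1\Big),
\]
with $C'$ independent of $R$. We fix $R$ so large that $C'e/R$ is absorbed by the left-hand side. The last term is $O(\|w\|_\varep)$, and $|U(z)|\lesssim1+|z|$. This proves the lemma.
\end{proof}

It remains to locate the vertex. Far from the origin the trajectories of $b$ are almost radial. If the vertex were far away, both arms would leave in almost the same direction, which \eqref{corner} forbids.

\begin{lemma}\label{lem:vertex}
Let $w\in\mathcal V$ and $\nu:=1+\|\nabla w\|_{L^2}$. Then $|z|\lesssim(\nu^2+e)^{4/5}$.
\end{lemma}

\begin{proof}
Let $M:=\min_\pm|Y(\pm\varep)|$. By \eqref{chord}, $|Y(\pm\varep)-z|\lesssim1+\sqrt e$. It is thus enough to bound $M$, and we may assume $M\geq4$. Since $\langle w\rangle=0$, the Poincar\'e--Sobolev inequality on dyadic balls gives
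\begin{equation}\label{loggrowth}
\|\nabla u\|_{L^2(B_m)}+\Big(\fint_{B_m}|u|^4\Big)^{1/4}\lesssim\nu\log m,\qquad m\geq2.
\end{equation}
By Fubini's theorem and the Sobolev inequality in one variable, there is a radius $\rho\in(M/2,M)$ such that $|u|\lesssim\nu\log M$ on $\partial B_\rho$. If $M\lesssim\nu\log M$ we are done. Otherwise $b\cdot x>0$ on $\partial B_\rho$, so both arms stay in $\{|x|>M/2\}$.

Write $u=\nabla^\perp\psi$ with $\psi(0)=0$. By \eqref{loggrowth} and Morrey's inequality, $|\psi(x)|\lesssim\nu|x|\log|x|$ for $|x|\geq2$. Let $\vartheta=\arg Y$. On each arm, \eqref{ode} gives
\[
s|Y|^2\vartheta'=Y\times b(Y)=-Y\cdot\nabla\psi(Y)=-s\,\partial_s[\psi(Y)].
\]
We integrate by parts and apply \eqref{labels} on dyadic annuli:
\[
|\vartheta(\pm\infty)-\vartheta(\pm\varep)|\lesssim\frac{\nu\log M}{M}+\int_{|s|>\varep}\frac{|\psi(Y)|}{|Y|^3}|Y'|\,ds\lesssim\frac{\nu(M+e)\log M}{M^2}.
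\]
The arguments of $Y(\varep)$ and $Y(-\varep)$ differ by $O((1+\sqrt e)/M)$. The limiting directions of the arms are those of $a_+$ and $-a_-$, which are distinct. Therefore
\[
1\lesssim\frac{1+\sqrt e}{M}+\frac{\nu\log M}{M}+\frac{\nu e\log M}{M^2}.
\]
Since $\nu e\leq(\nu^2+e)^{3/2}$, this gives $M\lesssim(\nu^2+e)^{4/5}$.
\end{proof}

By the two lemmas, the solutions of $w=\lambda\mathcal K(w)$, $0\le\lambda\le1$, form a bounded set. The Leray--Schauder theorem then gives a fixed point of $\mathcal K$. It satisfies \eqref{regeq} and
\begin{equation}\label{uniform}
\|w\|_\varep^2+\int_\R|Y'-a_\pm|^2\,ds+|z|\lesssim1 .
\end{equation}

\section{H\"older estimates away from the vertex}\label{sect:holder}

Let $(Y_n,u_n)$ be the solution just found for $\varep=1/n$. By \eqref{uniform}, along a subsequence, $Y_n\to Y$ locally uniformly, $Y_n'-\X_0'\rightharpoonup Y'-\X_0'$ in $L^2$, and $u_n\rightharpoonup u$ in $H^1_{\rm loc}$. From now on $z=Y(0)$ is the vertex of the limit.

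Fix $x_0\neq z$ and set $d=\min\{1,|x_0-z|/2\}$. By \eqref{chord} there are $0<s_0<s_1$ such that, for large $n$,
\begin{equation}\label{range}
Y_n(s)\in\overline{B_d(x_0)}\quad\Longrightarrow\quad s_0<|s|<s_1.
\end{equation}
Until the end of Lemma~\ref{lem:holder} we take $n$ large and drop it from the notation. Constants may depend on $x_0$, but not on $n$. In $B_d(x_0)$ equation \eqref{ode} holds, and $|Y'|\approx|b(Y)|$. We write $\int_{\Gamma\cap E}f\,d\ell:=\int_{Y\in E}f(Y)|Y'|\,ds$.

\subsection{Useful estimates}
We have no control of the length of the string in small balls. The following trace inequality takes its place. It holds because $b$ is tangent to the string.

\begin{lemma}\label{lem:trace}
If $f\geq0$ is Lipschitz and supported in $B_{d/2}(x_0)$, then
\[
\int_\Gamma f|b|\,d\ell\lesssim\int_{\R^2}|\nabla(fb)|\,dx.
\]
\end{lemma}

\begin{proof}
The length of the string in $B_d(x_0)$ is $O(1)$. By the coarea formula there is $\rho\in(d/2,d)$ such that only $O(1)$ labels are mapped to $\partial B_\rho(x_0)$. Inside this disc the string thus consists of $O(1)$ simple arcs with endpoints on the boundary. Each arc cuts the disc in two. Green's formula on one of the two parts bounds the line integral of $fb$ along the arc by $\int|\curl(fb)|$. By \eqref{ode}, that line integral equals $\pm\int f|b|\,d\ell$.
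\end{proof}

Next let $B_\rho=B_\rho(x_1)$ with $B_{4r}\subset B_{d/2}(x_0)$. Let $\eta\geq0$ be a standard cutoff that equals $1$ on $B_{2r}$ and is supported in $B_{3r}$. Given $\beta\in\R^2$, choose $\Psi$ with
\[
\nabla^\perp\Psi=u-x_1+\beta=(x-x_1)-(b-\beta),
\]
and set $g:=\Psi\nabla^\perp\eta$ and $\varphi:=\nabla^\perp(\eta\Psi)$. Define the vector field
\[
\Xi(x,s):=\big[sV(b/s)-\beta\cdot Z(b/s)\big]\nabla\eta-(\nabla g)^TZ(b/s),\qquad b=b(x).
\]
It is supported in $2r\leq|x-x_1|\leq3r$.

\begin{lemma}\label{lem:identity}
We have
\[
(u,\varphi)_\varep=\int\Xi(Y(s),s)\cdot Y'(s)\,ds+O\Big(\int_{\Gamma\cap B_{3r}}|b|\,d\ell\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{ode}, $\varphi(Y)=\eta(Y)(Y-x_1)-\eta(Y)(sY'-\beta)+g(Y)$. We insert this in \eqref{regeq}. The first term is part of the error, and the third gives the second half of $\Xi$. For the middle term we use $Y'\cdot\partial_s[Z(Y')]=\partial_s[V(Y')]$ and integrate by parts twice:
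\[
\int Z(Y')\cdot\partial_s[\eta(Y)(sY'-\beta)]\,ds=\int\big[sV(Y')-\beta\cdot Z(Y')\big]\partial_s[\eta(Y)]\,ds+\int\eta(Y)V(Y')\,ds.
\]
The last integral is again part of the error.
\end{proof}

\subsection{The local energy inequality}
For $x_1\in B_{d/4}(x_0)$ and $\rho\leq d/4$, define
\[
D(\rho):=\int_{B_\rho}|\nabla u|^2+\varep|\nabla^3u|^2,\qquad\tau(\rho):=|\{s:Y(s)\in B_\rho\}|,\qquad\beta_\rho:=\fint_{\partial B_\rho}b.
\]
The quantity $\tau$ detects material that accumulates where $b$ nearly vanishes. We estimate it together with the dissipation.

\begin{lemma}\label{lem:local}
If $\varep^{1/4}\leq r\leq d/16$, then
\begin{equation}\label{local}
D(r)+V(\beta_r)\tau(r)\lesssim D(4r)-D(r)+V(\beta_r)\big(\tau(4r)-\tau(r)\big)+r^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\beta=\beta_r$ and
\[
A:=B_{4r}\setminus B_r,\qquad A':=B_{7r/2}\setminus B_{3r/2},\qquad\omega^2:=r^2+D(4r)-D(r),\qquad\tau_A:=\tau(4r)-\tau(r).
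\]
We take $\Psi$ with mean zero on $A$. The Poincar\'e--Sobolev inequalities on $A$ give
\begin{equation}\label{poincare}
\|\nabla b\|_{L^2(A)}+\Big(\fint_A|b-\beta|^4\Big)^{1/4}\lesssim\omega,\qquad\sup_A|\Psi|\lesssim r\omega,\qquad|g|\lesssim\omega,\qquad|\nabla g|\lesssim\frac{|b-\beta|+\omega}r.
\end{equation}
The fields $\nabla\varphi-\eta\nabla u$ and $\sqrt\varep\,(\nabla^3\varphi-\eta\nabla^3u)$ are supported in $A$ and are $O(\omega)$ in $L^2$. For the second one we use $\sqrt\varep\leq r^2$ and $\|\nabla^2u\|_{L^2(A)}\lesssim r^{-1}\|\nabla u\|_{L^2(A)}+r\|\nabla^3u\|_{L^2(A)}$. Since $b$ is bounded in $H^1(B_d(x_0))\subset L^4$, Lemma~\ref{lem:trace} gives $\int_{\Gamma\cap B_{3r}}|b|\,d\ell\lesssim r^{1/2}$. By Lemma~\ref{lem:identity},
\begin{equation}\label{start}
D(r)\leq\int\Xi(Y,s)\cdot Y'\,ds+C(\omega^2+r^{1/2}).
\end{equation}
For $s_0\leq|s|\leq s_1$ we have the pointwise bound
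\begin{equation}\label{Xi}
|\Xi|+|\partial_s\Xi|\lesssim\frac1r\,\T(|b|)\,(|b|+|\beta|+\omega)\,\mathbf 1_{A'}.
\end{equation}
Let $\chi$ be a cutoff supported in $A$ and equal to $1$ on $A'$. We distinguish two cases, in terms of a large constant $\Lambda\geq1$ chosen below.

\smallskip
\textit{Case 1: $|\beta|\leq\Lambda\omega$.} By \eqref{Xi}, the bound $\T(|b|)\lesssim|b|$, and Lemma~\ref{lem:trace} with $f=\chi(|b|+\omega)$, the integral in \eqref{start} is $O(\omega^2)$. Also $V(\beta)\tau(r)\lesssim\omega^2$, because $\tau\le2s_1$. This gives \eqref{local}.

\smallskip
\textit{Case 2: $|\beta|>\Lambda\omega$.} Lemma~\ref{lem:trace}, with $f=\chi$ and with $f=\chi|b-\beta|^2$, and \eqref{poincare} give
\begin{equation}\label{traces}
\int_{\Gamma\cap A'}|b|\,d\ell\lesssim r|\beta|,\qquad\int_{\Gamma\cap A'}|b-\beta|^2|b|\,d\ell\lesssim r|\beta|\omega^2.
\end{equation}
Considering separately $|b|\leq2|\beta|$ and $|b|>2|\beta|$, we see that the right-hand side of \eqref{Xi} is at most $Cr^{-1}|b|\big(\T(|\beta|)+|b-\beta|^2/|\beta|\big)\mathbf 1_{A'}$. Hence
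\begin{equation}\label{dXi}
\int_\Gamma\sup_{s_0\leq|s|\leq s_1}|\partial_s\Xi(\cdot,s)|\,d\ell\lesssim V(\beta)+\omega^2.
\end{equation}

We first cut the string into a bounded number of pieces. By \eqref{poincare}, Fubini's theorem and the Sobolev inequality in one variable, $\sup_{\partial B_\rho}|b-\beta|\leq C_0\omega$ for at least half of the radii $\rho\in(3r/2,2r)$. The same holds for half of the radii in $(3r,7r/2)$, and on half of the radial segments crossing $A'$. Here $C_0$ is an absolute constant. We take $\Lambda\geq2C_0$, so that $|b|\geq|\beta|/2$ on all these circles and segments. By \eqref{traces}, the length of the string in $A'\cap\{|b|\geq|\beta|/2\}$ is $O(r)$. By the coarea formula we can then choose among them two circles $\partial B_{\rho_1}$, $\partial B_{\rho_2}$, with $\rho_1<2r$ and $\rho_2>3r$, and one segment $S$, to which only $O(1)$ labels are mapped. The labels mapped into the slit annulus $(B_{\rho_2}\setminus\overline{B_{\rho_1}})\setminus S$ thus form $O(1)$ intervals $I_i=(\alpha_i,\alpha_i')$, and $\sum|I_i|\leq\tau_A$.

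On $I_i$ we freeze the second argument of $\Xi$ at $\alpha_i$. By \eqref{dXi},
\begin{equation}\label{freeze}
\int\Xi(Y,s)\cdot Y'\,ds=\sum_i\int_{I_i}\Xi(Y,\alpha_i)\cdot Y'\,ds+O\big(V(\beta)\tau_A+\omega^2\big).
\end{equation}
We split $\Xi=\widetilde\Xi-\nabla_xh$, where
\begin{align*}
h(x,s)&:=sW(\beta/s)\,\eta+Z(\beta/s)\cdot g,\\
\widetilde\Xi(x,s)&:=sH(b/s,\beta/s)\nabla\eta-(\nabla g)^T\big(Z(b/s)-Z(\beta/s)\big).
\end{align*}
Second derivatives of $\eta$ and $g$ cancel in $\curl\widetilde\Xi$. Thus \eqref{VH} and \eqref{poincare} give
\[
|\curl\widetilde\Xi|\lesssim\frac1r|\nabla b|\,(|b-\beta|+\omega)\mathbf 1_A,\qquad\text{and}\qquad|\widetilde\Xi|\lesssim\frac{\omega^2}{r}\ \text{ on }S.
\]
The slit annulus is a rectangle in polar coordinates, and the simple arc $Y(I_i)$ cuts it in two. The field $\widetilde\Xi$ vanishes on both circles. Green's formula on one of the two parts therefore gives
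\begin{equation}\label{quadratic}
\Big|\int_{I_i}\widetilde\Xi(Y,\alpha_i)\cdot Y'\,ds\Big|\leq\int_A|\curl\widetilde\Xi|+2\int_S|\widetilde\Xi|\lesssim\omega^2.
\end{equation}

It remains to treat $h$. We have $\partial_s[sW(\beta/s)]=-V(\beta/s)$, and hence $|\partial_sh|\lesssim V(\beta)+\T(|\beta|)\omega\lesssim V(\beta)$. So
\[
\sum_i\int_{I_i}\nabla_xh(Y,\alpha_i)\cdot Y'\,ds=\sum_i\Big[h(Y(s),\alpha_i)\Big]_{\alpha_i}^{\alpha_i'}=\sum_i\Big[h(Y(s),s)\Big]_{\alpha_i}^{\alpha_i'}+O\big(V(\beta)\tau_A\big).
\]
The function $s\mapsto h(Y(s),s)$ has compact support on each arm. It vanishes when $Y(s)\notin B_{\rho_2}$, and it equals $sW(\beta/s)$ when $Y(s)\in B_{\rho_1}$. Since its derivative has integral zero,
\begin{equation}\label{gain}
\sum_i\Big[h(Y(s),s)\Big]_{\alpha_i}^{\alpha_i'}=\int_{Y\in B_{\rho_1}}V(\beta/s)\,ds\geq c\,V(\beta)\tau(r).
\end{equation}
This term enters \eqref{freeze} with a minus sign. Combining \eqref{start} with \eqref{freeze}--\eqref{gain} gives \eqref{local}.
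\end{proof}

\subsection{Filling the hole and passing to the limit}

\begin{lemma}\label{lem:holder}
There is $\alpha>0$ such that $u_n$ is bounded in $C^\alpha(B_{d/8}(x_0))$ for large $n$.
\end{lemma}

\begin{proof}
Let $C$ be the constant in \eqref{local} and set $M(\rho):=V(\beta_\rho)\tau(\rho)$. We have $|\beta_r-\beta_{4r}|^2\lesssim D(4r)-D(r)$. Since $\sqrt V$ is Lipschitz and $\tau\lesssim1$,
\[
V(\beta_r)\tau(4r)\leq\Big(1+\frac1{2C}\Big)M(4r)+O\big(D(4r)-D(r)\big).
\]
Inserting this in \eqref{local}, we find a constant $C_1$ such that
\[
(1+C_1)D(r)+(1+C)M(r)\leq C_1D(4r)+\big(C+\tfrac12\big)M(4r)+Cr^{1/2}.
\]
If $E(r)$ is the left-hand side, then $E(r)\leq\kappa E(4r)+Cr^{1/2}$ for a fixed $\kappa<1$. As $E(d/4)\lesssim1$, iteration gives $D(r)\lesssim r^{2\alpha}$ for some $\alpha\in(0,1/4)$ and all $r\geq r_\varep:=\varep^{1/4}$.

The Sobolev inequality gives $\sup_{B_{r_\varep}}|\nabla u|^2\lesssim r_\varep^{-2}D(r_\varep)$. So $\int_{B_r}|\nabla u|^2\lesssim r^{2\alpha}$ holds for $r<r_\varep$ as well. This bound is uniform in $x_1\in B_{d/4}(x_0)$, and Morrey's Dirichlet growth theorem concludes the proof.
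\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemma~\ref{lem:holder}, $u$ is locally H\"older continuous on $\R^2\setminus\{z\}$, and $u_n\to u$ locally uniformly there. On compact subsets of $\{Y\neq z\}$, the derivatives $Y_n'=(Y_n-u_n(Y_n))/s$ therefore converge uniformly. This gives (ii) in Definition~\ref{def} and the H\"older continuity of $Y'$. Property (iii) follows from \eqref{uniform}, since $\nabla(U-G\F)=O(|x|^{-2})$.

If $\varphi$ is constant near $z$, the uniform convergence of $Y_n'$ lets us pass to the limit in \eqref{regeq}. The hyperviscous term is $O(\sqrt\varep)$ by \eqref{uniform}. So \eqref{stokes} holds for such $\varphi$.

For a general $\varphi=\nabla^\perp\phi$, let $\phi_1$ be the affine Taylor polynomial of $\phi$ at $z$. Let $\chi_\rho$ be a standard cutoff supported in $B_\rho(z)$ and equal to $1$ near $z$. Then $\varphi_\rho:=\nabla^\perp(\phi-\chi_\rho(\phi-\phi_1))$ is constant near $z$ and equals $\varphi$ outside $B_\rho(z)$, and its gradient is bounded uniformly in $\rho$. Replacing $\varphi$ by $\varphi_\rho$ changes the two sides of \eqref{stokes} by at most
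\[
C\int_{B_\rho(z)}|\nabla u|\,dx+C\int_{Y\in B_\rho(z)}|Y'|^2\,ds.
\]
This tends to zero with $\rho$, because $Y'=0$ almost everywhere on $\{Y=z\}$. Hence (i) holds.
\end{proof}

\section{Smoothness at well-stretched points}\label{sect:taut}

In this section $(Y,u)$ is any profile and $P:=Y'$. Let $\sigma$ be the push-forward by $Y$ of the measure $Z(P)\otimes P\,ds$. By de Rham's theorem, \eqref{stokes} says that
\begin{equation}\label{distr}
-\Delta u+\nabla p=\dv\sigma
\end{equation}
for some distribution $p$. We fix $s_*$ as in Theorem~\ref{thm:taut}. Since $Y$ is proper, only labels near $s_*$ are mapped near $Y(s_*)$. All statements below are local near these points.

\begin{lemma}\label{lem:gehring}
Under the hypotheses of Theorem~\ref{thm:taut}, $P$ is H\"older continuous near $s_*$.
\end{lemma}

\begin{proof}
Follow the string from $Y(s_*)$ in both directions until it first leaves a small disc centered at $Y(s_*)$, and continue along the two outward radial rays. This gives a bi-Lipschitz embedding of $\R$. By \cite{Tukia81} it extends to a bi-Lipschitz homeomorphism $\Phi$ of the plane, with $\Phi(s,0)=Y(s)$ near $s_*$. For a small interval $I_r$ of radius $r$ near $s_*$, let $D_r$ be the image under $\Phi$ of the disc with diameter $I_r$. Let $D_r^\pm$ be the images of the two half discs. They are John domains with uniform constants.

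\smallskip
\textit{Step 1: the pressure.} In $D_r^\pm$ the vorticity is harmonic and $|\nabla p|=|\nabla\curl u|$. On a John domain $D$, the improved Poincar\'e inequality \cite{Hurri94} states that $\inf_c\|p-c\|_{L^2(D)}\lesssim\|\operatorname{dist}(\cdot,\partial D)\nabla p\|_{L^2(D)}$. With the interior estimates for harmonic functions this gives
\begin{equation}\label{pressure}
\inf_c\|p-c\|_{L^2(D_r^\pm)}\lesssim\|\nabla u\|_{L^2(D_r^\pm)}.
\end{equation}
By \eqref{distr}, the rows of $\nabla u+\sigma-pI$ have the form $\nabla^\perp\Theta_1$ and $\nabla^\perp\Theta_2$. The symmetric gradient of $\Theta=(\Theta_1,\Theta_2)$ does not involve $p$, so it is a measure. Then $\Delta\Theta$ is a sum of first derivatives of measures, and so $\Theta\in L^1_{\rm loc}$. By \eqref{pressure}, $\Theta\in H^1(D_r^\pm)$.

It follows that $\nabla^\perp\Theta$ is a measure. Its singular part is $[\Theta]\otimes\mathbf t\,d\ell$, where $\mathbf t$ is the unit tangent and $[\Theta]$ is the suitably oriented jump. Hence the singular part of $pI$ equals $(Z(P)-[\Theta])\otimes\mathbf t\,d\ell$. A multiple of the identity with rank at most one is zero. We conclude that
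\begin{equation}\label{jump}
p\in L^2,\qquad Z(P)=[\Theta]\in H^{1/2},\qquad|\nabla\Theta|\lesssim f:=|\nabla u|+|p|\ \text{ off the string}.
\end{equation}
The values of $P$ lie in a compact annulus, on which $Z$ is bi-Lipschitz. So $P\in H^{1/2}$ as well. By density, \eqref{distr} gives, for all $\varphi\in H^1$ supported in $D_{2r}$,
\begin{equation}\label{H1test}
\int\nabla u:\nabla\varphi-p\dv\varphi=\big\langle\partial_s[Z(P)],\varphi(Y)\big\rangle_{H^{-1/2},H^{1/2}}.
\end{equation}

\smallskip
\textit{Step 2: a reverse H\"older inequality.} Let $\bar u$ be the mean of $u$ on $D_{2r}$, and set $N:=r\big(\fint_{D_{2r}}f^{3/2}\big)^{2/3}$. We apply the trace and Poincar\'e--Sobolev inequalities for $W^{1,3/2}$ to $u\circ\Phi$, and to $\Theta\circ\Phi$ on each half disc. By \eqref{jump}, there is a value $\bar P$ of $P$ such that
\begin{equation}\label{N}
\fint_{D_{2r}}|u-\bar u|^2+\fint_{I_{2r}}|u(Y)-\bar u|^2+\fint_{I_{2r}}|P-\bar P|^2\lesssim N^2.
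\end{equation}
In \eqref{H1test} we take $\varphi=\eta(u-\bar u)$, where $\eta$ is a Lipschitz cutoff supported in $D_{2r}$ and equal to $1$ on $D_r$. By \eqref{ode},
\[
u(Y)-\bar u=q-s(P-\bar P),\qquad\text{where}\quad q:=Y-s\bar P-\bar u,\quad q'=P-\bar P.
\]
Therefore
\[
\big\langle\partial_s[Z(P)],\varphi(Y)\big\rangle=-\int\big(Z(P)-Z(\bar P)\big)\cdot\partial_s[\eta(Y)q]\,ds+\int H(P,\bar P)\,\partial_s[s\,\eta(Y)]\,ds.
\]
For the last term we used the chain rule $(P-\bar P)\cdot\partial_s[Z(P)]=\partial_s[H(P,\bar P)]$. It holds for mollifications $P_j$ of $P$, and it passes to the limit because $P_j\to P$ strongly and $Z(P_j)\rightharpoonup Z(P)$ weakly in $H^{1/2}$.

By \eqref{VH} and \eqref{N}, both integrals are $O(N^2)$. Thus $\int_{D_r}|\nabla u|^2\lesssim N\|f\|_{L^2(D_{2r})}+N^2$. Together with \eqref{pressure}, this gives for every $\kappa>0$
\[
\fint_{D_r}f^2\leq\kappa\fint_{D_{2r}}f^2+C_\kappa\Big(\fint_{D_{2r}}f^{3/2}\Big)^{4/3}.
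\]
The same argument, without the terms on the string, applies to the image of a disc whose double does not meet the axis. So $f\circ\Phi$ satisfies such an inequality between $B_r$ and $B_{8r}$ for all small discs. Gehring's lemma, in the form of Giaquinta and Modica \cite[Chapter V]{Giaquinta83}, gives $f\in L^{2+\delta}_{\rm loc}$ for some $\delta>0$. Then $\Theta\circ\Phi$ is H\"older continuous up to the axis on each side. By \eqref{jump}, $P$ is H\"older continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taut}]
The hypotheses hold at all labels near $s_*$. By Lemma~\ref{lem:gehring} and iteration, it is enough to prove the following: if $P\in C^{j+\gamma}$ near $s_*$, with $j\geq0$ an integer and $\gamma\in(0,1)\setminus\{\frac12\}$, then $P\in C^{j+2\gamma}$ near $s_*$.

We separate the leading part of the kernel, as in \cite{MRS19}. Let $\zeta$ be a cutoff equal to $1$ near $s_*$ and supported in a small interval $I$. By \eqref{distr}, near $Y(s_*)$ the velocity is the sum of a smooth Stokes flow $v$ and the continuous potential $-\int\partial_{s'}[G(x-Y(s'))]\,\zeta Z(P)(s')\,ds'$. Let $\Delta(s,s'):=(Y(s)-Y(s'))/(s-s')$. Then $G(Y(s)-Y(s'))=G(\Delta)-\frac1{4\pi}\log|s-s'|\,I$, and \eqref{ode} becomes
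\begin{equation}\label{elliptic}
sP-\tfrac14\mathcal H\big(\zeta Z(P)\big)=Y-v(Y)+\mathcal R,\qquad\mathcal R(s):=\int_I\partial_{s'}[G(\Delta(s,s'))]\,\zeta Z(P)(s')\,ds'.
\end{equation}
Here $\mathcal H$ is the Hilbert transform.

We claim that $\mathcal R\in C^{j+2\gamma}$. Differentiate $j$ times in $s$, keeping $s'-s$ fixed. This gives a sum of terms $\int_I\partial_{s'}\Gamma(s,s')\,f(s')\,ds'$, where $f\in C^\gamma$ and $\Gamma$ is a smooth function of divided differences of $C^{1+\gamma}$ functions. The kernel $L=\partial_{s'}\Gamma$ satisfies
\[
|L|\lesssim|s-s'|^{\gamma-1},\qquad|\partial_sL|\lesssim|s-s'|^{\gamma-2},\qquad|\partial_sL(s+h,s')-\partial_sL(s,s')|\lesssim\frac{|h|^\gamma}{|s-s'|^{2}},
\]
the last bound for $|s-s'|\geq2|h|$. Moreover, $\int_IL(s,s')\,ds'$ is $C^{1+\gamma}$ near $s_*$, so we may subtract $f(s)$ from $f(s')$ when estimating increments at $s$. Splitting the integral at $|s-s'|=2|h|$ then gives increments $O(|h|^{2\gamma})$ if $\gamma<\frac12$. If $\gamma>\frac12$, the same splitting shows that the derivative has increments $O(|h|^{2\gamma-1})$. This proves the claim.

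The right-hand side of \eqref{elliptic} is therefore in $C^{j+2\gamma}$. By Bony's paralinearization theorem \cite{Bony81}, $Z(P)$ differs locally from the paraproduct of $DZ(P)$ and $P$ by a function in $C^{2(j+\gamma)}$. So $P$ solves a paradifferential system of order zero, with right-hand side in $C^{j+2\gamma}$ and with symbol
\[
sI+\tfrac i4\operatorname{sgn}(\xi)\,DZ(P(s)).
\]
This matrix is invertible for every $s$, including $s=0$, because $DZ(P)$ is symmetric and positive definite. We apply the operator with the inverse symbol. By the symbolic calculus \cite{Bony81}, the composition is the identity up to an operator of order $-\gamma$. Hence $P\in C^{j+2\gamma}$ near $s_*$.
\end{proof}

\section{Absence of slack points for superlinear tension}\label{sect:slack}

We now assume $k>1$ and return to the profile of Section~\ref{sect:holder}. Near a zero of $b$ other than the vertex, the tension has size $|b|^k$. This is too weak to sustain a non-Lipschitz velocity.

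\begin{lemma}\label{lem:slack}
If $x_0\neq z$ and $b(x_0)=0$, then $|b(x)|\lesssim|x-x_0|$ near $x_0$. Consequently, $Y'(s)\neq0$ whenever $Y(s)\neq z$.
\end{lemma}

\begin{proof}
Balls are centered at $x_0$ unless indicated. By Lemma~\ref{lem:holder}, the bound
\begin{equation}\label{gamma}
\sup_{B_r}|b|\lesssim r^\gamma
\end{equation}
holds for small $r$ with $\gamma=\alpha$. We assume it for some $\gamma<1$ and improve the exponent.

Set $\Omega(r):=\limsup_n\|\nabla u_n\|_{L^2(B_r)}$. We apply Lemma~\ref{lem:identity} to $u_n$ with $x_1=x_0$, $\beta=0$ and $\Psi(x_0)=0$. For fixed $r$ and large $n$ we have $|\nabla\Psi|\lesssim r^\gamma$ on $B_{4r}$. Hence $|\nabla\varphi-\eta\nabla u_n|\lesssim r^{\gamma-1}$ and $|\Xi|\lesssim r^{\gamma-1}|b_n|$, where $b_n=x-u_n$. By \eqref{uniform} and interpolation, the hyperviscous term is bounded below by $-C_r\varep\|\nabla^3u_n\|_{L^2}\|u_n\|_{H^2(B_{4r})}\geq-C_r\varep^{1/4}$. Lemma~\ref{lem:trace} now gives
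\[
\Omega(r)^2\lesssim r^\gamma\big(r^\gamma+\Omega(4r)\big).
\]
Starting from $\Omega\lesssim1$ and iterating, we get $\Omega(r)\lesssim r^{\gamma'}$ for every $\gamma'<\gamma$.

Let $\gamma_1:=(1+k)\gamma/2$. We use $\T(|b|)\lesssim|b|^k$ and pass to the limit in Lemma~\ref{lem:trace}. For $x\in \overline{B_r}$ and $\rho\leq r$ this gives
\begin{equation}\label{growth}
|\sigma|(B_\rho(x))\lesssim r^{(k-1)\gamma}\rho\,\big(r^\gamma+\Omega(3r)\big)\lesssim\rho\,r^{\gamma_1}.
\end{equation}
By \eqref{distr}, near $x_0$ the velocity is a smooth function plus the convolution of $\nabla G$ with the restriction of $\sigma$ to a fixed small ball. Let $|x-x_0|=r$, and mollify $u$ at the scale $\rho=r^{1/\alpha}$. This changes $u(x)$ and $u(x_0)$ by $O(r)$. The mollified kernel is $O((|y|+\rho)^{-1})$ and its gradient is $O(|y|^{-2})$. We sum \eqref{growth} over dyadic annuli, inside and outside $B_{2r}$, and find
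\[
|u(x)-u(x_0)|\lesssim r+r^{\gamma_1}\log\frac1r+r\sum_{r\leq2^{-j}\leq1}2^{-j(\gamma_1-1)}\lesssim r+r^{\gamma_1}\log\frac1r.
\]
If $\gamma_1>1$, this is the claimed Lipschitz bound. Otherwise \eqref{gamma} holds with $(3+k)\gamma/4$ in place of $\gamma$. Since $k>1$, we reach $\gamma_1>1$ after finitely many steps.

Finally, by \eqref{ode} and Gronwall's inequality, the closed set $\{s:Y(s)=x_0\}$ is also open. It does not contain $s=0$, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We first show that trajectories of $b$ are unique near any point of $\R^2\setminus\{z\}$ where $b\neq0$. Choose coordinates $(\xi_1,\xi_2)$ in which $b_1>0$ near the point. Since $\dv b=2$, we can write $b=\nabla^\perp\phi+(0,2\xi_2)$ with $\phi\in C^1$. A trajectory is a graph $\xi_2=f(\xi_1)$, and along it $\frac d{d\xi_1}\phi(\xi_1,f)=-2f$. As $\partial_2\phi=-b_1<0$, two trajectories through the same point satisfy $|f_1-f_2|\lesssim|\int|f_1-f_2|\,d\xi_1|$. They agree by Gronwall's inequality.

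By Lemma~\ref{lem:slack}, this applies at every point of the string other than $z$. On each component of $\{Y\neq z\}$ the map $Y$ is then injective. Indeed, otherwise it would follow a periodic trajectory and could not tend to $z$.

Suppose that one component is bounded. Its image, together with $z$, is a Jordan curve that is $C^1$ and tangent to $b$ away from $z$. Let $D$ be its interior, and let $\chi_\rho$ be a cutoff at $z$ as before. The divergence theorem for $(1-\chi_\rho)b$ gives
\[
2\int_D(1-\chi_\rho)\,dx=\int_Db\cdot\nabla\chi_\rho\,dx=O(\rho^{1/2}),
\]
because $b\in L^4_{\rm loc}$. So $|D|=0$, which is absurd. Hence $Y^{-1}(z)$ is an interval $[s_-,s_+]$.

The two remaining arms are disjoint. If they met, they would coincide from that point on, whereas they go to infinity in the distinct directions of $a_+$ and $-a_-$. Theorem~\ref{thm:taut} now applies at every $s_*\notin[s_-,s_+]$. If $Y$ is bi-Lipschitz near $0$, then $s_-=s_+=0$ and it applies at $s_*=0$ as well. This is alternative (a).
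\end{proof}

\section{Traveling corners for Hooke's law}\label{sect:wave}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
By concavity, $\sin a\theta>a\sin\theta$, so $m$ exists and $m\neq1$. The curve $Y$ consists of two rays with directions $\mathbf t_1=1$ and $\mathbf t_2=e^{i\theta}$. At distance $r$ from the origin, the tension $|Y'|$ on the $j$-th ray is $T_jr^a$, where $T_1=1$ and $T_2=m$. In complex notation, a Stokes flow generated by this stress is
\[
u(x)=\sum_{j=1,2}\frac{T_j}{4\pi}\,\mathrm{p.v.}\int_0^\infty r^a\Big\{\operatorname{Re}\Big[\frac{\mathbf t_j^2}{(r\mathbf t_j-x)^2}\Big](r\mathbf t_j-x)-\frac{\mathbf t_j}r\Big\}\,dr.
\]
This is the usual boundary integral \cite{TongWei23,GJH23}, with the value of the kernel at $x=0$ subtracted so that it converges for $0<a<1$. The field $u$ solves \eqref{stokes}. It is homogeneous of degree $a$, and it is continuous and piecewise smooth on the unit circle. So it is continuous and belongs to $H^1_{\rm loc}$.

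We compute $u(1)$. The subtracted integrals are the analytic continuations, from $-1<a<0$, of the unsubtracted ones. We may therefore use the classical formulas
\[
\mathrm{p.v.}\int_0^\infty\frac{r^a}{r-1}\,dr=-\pi\cot\pi a,\qquad\int_0^\infty\frac{r^q}{(r-e^{-i\theta})^2}\,dr=\frac{\pi q}{\sin\pi q}\,e^{i(q-1)(\pi-\theta)},
\]
the second with $q=a$ and $q=a+1$. They give
\[
u(1)=-\frac1{4\sin\pi a}\Big[T_1\cos\pi a+T_2(a+1)e^{i\theta}\cos\big(a(\pi-\theta)\big)+T_2\,a\cos\big((a-1)(\pi-\theta)\big)\Big].
\]
We chose $a$ so that $a(\pi-\theta)=\pi/2$. The middle term therefore vanishes, and $u$ is tangent to the first ray. Moreover $\cos((a-1)(\pi-\theta))=\sin\theta$ and $\pi a=\pi/2+a\theta$. By reflection, the same computation applies to the second ray. We obtain
\[
u(r\mathbf t_1)=\frac{\sin a\theta-ma\sin\theta}{4\cos a\theta}\,r^a\mathbf t_1=c\,r^a\mathbf t_1,\qquad u(r\mathbf t_2)=\frac{m\sin a\theta-a\sin\theta}{4\cos a\theta}\,r^a\mathbf t_2=-c\,m\,r^a\mathbf t_2.
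\]
The last equality is the equation that defines $m$. Since $Y'=r^a\mathbf t_1$ for $s>0$ and $Y'=-mr^a\mathbf t_2$ for $s<0$, we have $u(Y)=cY'$ on all of $\R$. This is \eqref{kinematic} for $\X(s,t)=Y(s+ct)$.
\end{proof}

\end{document}
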